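\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\va}{\varphi}
\newcommand{\vr}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spec}{Spec}
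\DeclareMathOperator{\real}{Re}

\title[A scalar proof of the Dirac energy gap]
{A scalar proof of the energy gap for the critical Dirac equation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider spinors on the round sphere $\mbs^m$, $m\ge2$, that solve
\[
 D\psi=|\psi|^{\frac2{m-1}}\psi .
\]
Xu recently showed that the ground-state energy is isolated among the
energies of nontrivial solutions, and that for $m=2$ these energies are
$\pi,3\pi,4\pi,\ldots$. We give a short direct proof of this theorem.
For $m\ge3$, the Lichnerowicz formula and the absence of Dirac
eigenvalues between $m/2$ and $m/2+1$ yield a reverse Poincar\'e
inequality for $|\psi|$. Near the ground-state energy, it forces
$|\psi|$ to be constant once the center of mass is at the origin.
The argument needs neither concentration-compactness nor nondegeneracy.
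It also proves the classification of ground states, and its constants
are computable. For $m=2$, the energy is $\pi$ times the degree of a
rational map, which we read off from the two components of the spinor.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be the Dirac operator of the unit sphere $(\mbs^m,g_0)$,
$m\ge2$, acting on sections of the complex spinor bundle
$\Sigma\mbs^m$. This paper concerns the conformally invariant equation
\begin{equation}\label{eq:dirac}
 D\psi=|\psi|^{q-2}\psi\quad\text{on }\mbs^m,
 \qquad q=\frac{2m}{m-1}.
\end{equation}
Its weak solutions are the critical points in
$H^{1/2}(\mbs^m,\Sigma\mbs^m)$ of the energy
\[
 \ce(\psi)=\frac12\int_{\mbs^m}(D\psi,\psi)\,d\vol_{g_0}
          -\frac1q\int_{\mbs^m}|\psi|^q\,d\vol_{g_0}.
\]

The least energy of a nontrivial solution is
\[
 E_m=\frac1{2m}\left(\frac m2\right)^m\vol_{g_0}(\mbs^m).
\]
Isobe \cite{Isobe2011} derived this bound from the eigenvalue estimates
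of Hijazi \cite{Hijazi} and B\"ar \cite{Baer}. In the same paper he
proved a global compactness theorem for Palais-Smale sequences, and in
\cite{Isobe2013} he showed that the solutions given by Killing spinors
and their conformal images form a nondegenerate critical manifold.
Borrelli, Malchiodi and Wu \cite{BMW} proved that there are no other
solutions of energy $E_m$; see also Frank and Loss \cite{FrankLoss}.
Recently, Xu \cite[Theorem~1.1]{Xu} obtained the following result.

\begin{theorem}\label{thm:gap}
Let $m\ge2$. There is $\kappa_m\in(0,1]$, depending on $m$ alone, with
the following property. If $\psi$ is a nontrivial weak solution of
\eqref{eq:dirac} and $\ce(\psi)<(1+\kappa_m)E_m$, then $\ce(\psi)=E_m$
and $\psi$ is a conformal image of a Killing spinor.

When $m=2$, the set of energies of nontrivial solutions equals
\[
 \{\pi d: d=1,3,4,5,\ldots\},
\]
so that the lowest level above $E_2=\pi$ is $3\pi$.
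\end{theorem}

The proof of the first assertion in \cite{Xu} combines global
compactness, the classification of ground states and their
nondegeneracy with the implicit function theorem. A second argument in
\cite[Section~4.3]{Xu} replaces the first two ingredients by the
stability theorem of Wang and Zhang \cite{WZ1} for the spinorial Sobolev
inequality. The assertion for $m=2$ is deduced there from the spinorial
Weierstra\ss\ representation of branched immersions and its converse
\cite{Ammann}, the Brezis-Coron classification for the $H$-system
\cite{BC}, and a family of Belyi maps.

We prove Theorem~\ref{thm:gap} without any of the results named so far.
For $m\ge3$ we study only the length $f$ of the solution, scaled so
that the Killing solutions have $f\equiv1$. The main observation is
that every solution satisfies
\begin{equation}\label{eq:intro}
 \norm{\nabla f}_2^2\le(m+1)\norm{w}_2^2,
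 \qquad w=\tfrac{m-1}2\bigl(f^{\frac2{m-1}}-1\bigr)f .
\end{equation}
To first order, $w$ equals $f-1$. On the other hand, a function $h$
orthogonal to the affine functions satisfies
$\norm{\nabla h}_2^2\ge2(m+1)\norm h_2^2$. If the center of mass is at
the origin and $f$ is near $1$, then $f-1$ is almost orthogonal to the
affine functions, and the factor $2$ forces $f\equiv1$. To see that $f$
is near $1$ when the energy is near $E_m$, we insert $2(m+1)$ explicit
test functions into the ordinary sharp Sobolev inequality.

Several of the tools are borrowed. Lemma~\ref{lem:bochner} is the
computation behind Hijazi's inequality \cite{Hijazi}, in the form that
uses a refined Kato inequality \cite{CGH}. An integrated version that
allows zeros appears in \cite{FrankLoss}. The gap in the Dirac spectrum
is used as in Temple's inequality \cite{Temple}. We have not seen their
combination \eqref{eq:intro} elsewhere. Lemma~\ref{lem:close} is a
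quantitative version of the second variation argument of Frank and Lieb
\cite{FrankLieb}, which builds on ideas of Hersch \cite{Hersch} and of
Chang and Yang \cite{CY}. That lemma would also follow from the much
stronger Sobolev inequalities under a barycenter constraint in
\cite{CY,WZ2,WYY}; in \cite{WZ2} such an inequality is applied to
magnetic zero modes. In dimension two we use Hopf's argument with a
holomorphic quadratic differential. Its spinorial form and the formula
\eqref{eq:explicit} are known from the theory of constant mean
curvature surfaces, see \cite{BG,FG}. The parity obstruction in degree
two is the one found in \cite{Xu}.

Section~\ref{sec:prelim} lists the standard facts that we use.
In Section~\ref{sec:local} we derive \eqref{eq:intro} and deduce local
rigidity. Section~\ref{sec:gap} completes the proof of
Theorem~\ref{thm:gap}, first for $m\ge3$ and then for $m=2$.

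\section{Notation and known results}\label{sec:prelim}

Let $\mu$ be the round volume measure divided by its total mass.
From now on, integrals and norms $\norm{\cdot}_s$ are taken over
$\mbs^m$ with respect to $\mu$. The letter $C$ denotes positive
constants that depend only on $m$ and may change from line to line.

\subsection{Spinors and the normalized equation}

Clifford multiplication by a tangent vector $X$ is skew-adjoint and
satisfies $X\cdot X\cdot\va=-|X|^2\va$. In particular,
$\real(X\cdot\va,\va)=0$. The Lichnerowicz formula and the spectrum of
$D$ on the sphere are \cite{Ginoux}
\begin{equation}\label{eq:spectrum}
 D^2=\nabla^*\nabla+\frac{m(m-1)}4,\qquad
 \spec(D)=\Big\{\pm\Big(\frac m2+k\Big):k=0,1,\ldots\Big\}.
\end{equation}

Weak solutions of \eqref{eq:dirac} are of class $C^1$
\cite{Isobe2011,BF}. By Schauder theory they are smooth away from their
zeros, and smooth everywhere if $m=2$. Writing
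$\psi=(m/2)^{(m-1)/2}\va$ turns \eqref{eq:dirac} into
\begin{equation}\label{eq:normalized}
 D\va=\frac m2\,r\va,\qquad\text{where}\quad
 f=|\va|,\quad r=f^{1/b},\quad b=\frac{m-1}2 .
\end{equation}
Note that $f^q=rf^2=r^m$. Since $(D\psi,\psi)=|\psi|^q$, the energy of
a solution is given by
\begin{equation}\label{eq:tau}
 \tau:=\frac{\ce(\psi)}{E_m}=\int f^q\,d\mu .
\end{equation}

For $m=2$ we also use a consequence of Carleman's similarity principle
\cite[Section~2]{FHS}. If $v:\C\to\C^n$ is smooth and $\pb v=Av$ for a
smooth field $A$ of real-linear maps, then either $v\equiv0$ or the
zeros of $v$ are isolated.

\subsection{Conformal symmetry and the center of mass}

An orientation-preserving conformal diffeomorphism $F$ of $\mbs^m$
induces an invertible linear map $\ct_F$ on spinors, unique up to sign.
It sends solutions to solutions and satisfies
$|\ct_F\va|^q\,d\mu=F^*(|\va|^q\,d\mu)$; see \cite[Section~2]{BMW}.
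Thus it preserves $\tau$. A conformal image of a Killing spinor is a
spinor $\ct_F\xi$, where $\nabla_X\xi=-\frac12X\cdot\xi$ for all $X$.

Let $x_1,\ldots,x_{m+1}$ be the coordinate functions on
$\mbs^m\subset\R^{m+1}$. We call a solution of \eqref{eq:normalized}
\emph{balanced} if
\begin{equation}\label{eq:balanced}
 \int x_if^q\,d\mu=0\qquad\text{for }i=1,\ldots,m+1 .
\end{equation}
Hersch's lemma (\cite{Hersch}, \cite[Appendix~B]{FrankLieb}) says that
every nonzero finite measure with a nonnegative density has a pullback
under some $F$ whose center of mass is the origin. Hence every
nontrivial solution has a balanced conformal image.

\subsection{Scalar inequalities}

Let $\Delta=-\diver\nabla$. Its first three distinct eigenvalues are
$0$, $m$ and $2(m+1)$, and the first two eigenspaces are spanned by
$1,x_1,\ldots,x_{m+1}$. If $\Pi$ is the $L^2$-orthogonal projection
onto the span of these functions, then
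\begin{equation}\label{eq:poincare}
 2(m+1)\norm{v-\Pi v}_2^2\le\norm{\nabla v}_2^2
 \qquad\text{for }v\in H^1(\mbs^m).
\end{equation}
For $m\ge3$ put $p=2m/(m-2)$, so that $\frac{p-2}m=\frac4{m(m-2)}$.
The sharp Sobolev inequality of Aubin and Talenti, in its spherical
form \cite{Beckner}, is
\begin{equation}\label{eq:sobolev}
 \norm v_p^2\le Q(v):=\frac{p-2}m\norm{\nabla v}_2^2+\norm v_2^2
 \qquad\text{for }v\in H^1(\mbs^m).
\end{equation}
Its equality cases will not be needed.

\section{Local rigidity of balanced solutions}\label{sec:local}

In this section $\va$ is a nontrivial solution of
\eqref{eq:normalized}, and $\Omega=\{f>0\}$.

\subsection{A reverse Poincar\'e inequality}

For a local orthonormal frame $(e_i)$, set
\[
 P_i=\nabla_{e_i}\va+\frac r2\,e_i\cdot\va,
 \qquad |P|^2=\sum_i|P_i|^2 .
\]

\begin{lemma}\label{lem:bochner}
Let $m\ge2$. On $\Omega$ we have
\begin{equation}\label{eq:bochner}
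 \frac12\Delta f^2=\frac{m(m-1)}4(r^2-1)f^2-|P|^2,
 \qquad |P|^2\ge\frac m{m-1}|\nabla f|^2 .
\end{equation}
In particular, if $f\equiv1$, then $\va$ is a Killing spinor.
\end{lemma}

\begin{proof}
Equation \eqref{eq:normalized} says that $\sum_ie_i\cdot P_i=0$, and
hence $|\nabla\va|^2=|P|^2+\frac m4r^2f^2$. It also gives
$D^2\va=\frac m2\nabla r\cdot\va+\frac{m^2}4r^2\va$. By
\eqref{eq:spectrum},
\[
 \real(\nabla^*\nabla\va,\va)=\frac{m^2}4r^2f^2-\frac{m(m-1)}4f^2 .
\]
The identity now follows from
$\frac12\Delta f^2=\real(\nabla^*\nabla\va,\va)-|\nabla\va|^2$.

At a given point, choose the frame so that $\nabla f=|\nabla f|e_1$.
Then $f|\nabla f|=\real(\nabla_{e_1}\va,\va)=\real(P_1,\va)$, so
$|\nabla f|\le|P_1|$. Moreover,
\[
 |P_1|^2=\Big|\sum_{i\ge2}e_i\cdot P_i\Big|^2
 \le(m-1)\bigl(|P|^2-|P_1|^2\bigr),
\]
which proves the inequality. If $f\equiv1$, then $r\equiv1$, and the
identity gives $P_i=0$ for all $i$.
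\end{proof}

\begin{proposition}\label{prop:scalar}
Let $m\ge3$, and put $u=f^{\frac{m-2}{m-1}}$ and $w=b(r-1)f$.
Then $u\in H^1(\mbs^m)$,
\begin{equation}\label{eq:yamabe}
 Q(u)\le\norm u_p^p=\tau,
\end{equation}
and
\begin{equation}\label{eq:reverse}
 \norm{\nabla f}_2^2\le\norm w_2^2+2b\int wf\,d\mu\le(m+1)\norm w_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
On $\Omega$, the chain rule and \eqref{eq:bochner} give
\[
 \Delta u=\frac{m-2}{m-1}\,\frac u{f^2}
 \Big(\frac12\Delta f^2+\frac m{m-1}|\nabla f|^2\Big)
 \le\frac{m(m-2)}4(r^2-1)u .
\]
For $s\ge1$ and $\eta>0$, we test this inequality with
$(u^s-\eta)_+$, which is Lipschitz and has compact support in $\Omega$.
Letting $\eta\to0$, we obtain by monotone convergence
\begin{equation}\label{eq:tested}
 s\int_\Omega u^{s-1}|\nabla u|^2\,d\mu
 \le\frac{m(m-2)}4\int(r^2-1)u^{s+1}\,d\mu .
\end{equation}
The case $s=1$ shows that $(u-\eta)_+\to u$ in $H^1$. It also gives
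\eqref{eq:yamabe}, because $r^2u^2=u^p=f^q$.

For $s=m/(m-2)$ we have $u^{s+1}=f^2$ and
$u^{s-1}|\nabla u|^2=\bigl(\frac{m-2}{m-1}\bigr)^2|\nabla f|^2$.
The function $f$ is Lipschitz, and its gradient vanishes almost
everywhere outside $\Omega$. Thus \eqref{eq:tested} becomes
\[
 \norm{\nabla f}_2^2\le b^2\int(r^2-1)f^2\,d\mu .
\]
Since $r^2-1=(r-1)^2+2(r-1)$, this is the first inequality in
\eqref{eq:reverse}.

By \eqref{eq:spectrum}, every eigenvalue $\lambda$ of $D$ satisfies
$(\lambda-\frac m2)(\lambda-\frac m2-1)\ge0$. Expanding $\va\in H^1$ in
eigenspinors, we find
\begin{align*}
 0&\le\int\Big(\big(D-\tfrac m2\big)\va,
               \big(D-\tfrac m2-1\big)\va\Big)\,d\mu\\
  &=\frac{m^2}4\int(r-1)^2f^2\,d\mu-\frac m2\int(r-1)f^2\,d\mu .
\end{align*}
Multiplication by $4b^2/m$ gives $2b\int wf\,d\mu\le m\norm w_2^2$,
which is the second inequality in \eqref{eq:reverse}.
\end{proof}

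\subsection{Solutions of almost constant length}

\begin{proposition}[Local rigidity]\label{prop:local}
For each $m\ge3$ there is $\vr_m>0$ such that every balanced solution
of \eqref{eq:normalized} with $\norm{f^q-1}_1\le\vr_m$ has $f\equiv1$.
\end{proposition}

\begin{proof}
Put $h=f-1$, and suppose that $\norm{f^q-1}_1\le\vr^m$, where
$\vr\in(0,1]$ will be chosen small in terms of $m$. We have
$|t-1|^s\le|t^s-1|$ for $t\ge0$ and $s\ge1$. Since $r^m=f^q$ and
$m/q=b\ge1$, it follows that
\begin{equation}\label{eq:small}
 \norm{r-1}_m\le\vr,\qquad \norm h_2\le\norm h_q\le\vr .
\end{equation}

\step{Step 1: Comparison of $w$ with $h$.}
We have $w-h=G(f)$, where $G(t)=b(t^{1/b}-1)t-(t-1)$. Here $G(1)=0$ and
$G'(t)=(b+1)(t^{1/b}-1)$, so the mean value theorem gives
\[
 |w-h|\le(b+1)\,|r-1|\,|h| .
\]
We apply H\"older's inequality with $\frac12=\frac1m+\frac1p$, then
\eqref{eq:sobolev}, and then \eqref{eq:reverse}:
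\[
 \norm{w-h}_2\le C\vr\norm h_p
 \le C\vr\bigl(\norm{\nabla f}_2+\norm h_2\bigr)
 \le C\vr\bigl(\norm{w-h}_2+\norm h_2\bigr).
\]
For small $\vr$ we conclude that
\begin{equation}\label{eq:wh}
 \norm{w-h}_2\le C\vr\norm h_2,\qquad
 \norm w_2\le(1+C\vr)\norm h_2 .
\end{equation}

\step{Step 2: The affine part of $h$.}
Since $wf-h=(w-h)+wh$, estimates \eqref{eq:small} and \eqref{eq:wh}
give
\begin{equation}\label{eq:errors}
 \norm{wf-h}_1+\norm w_2^2+\norm h_2^2\le C\vr\norm h_2 .
\end{equation}
By \eqref{eq:reverse}, $-\norm w_2^2\le2b\int wf\,d\mu\le m\norm w_2^2$.
Together with \eqref{eq:errors}, this yields
$|\int h\,d\mu|\le C\vr\norm h_2$.
Next, $f^q=rf^2$ and $2b+1=m$ imply
\[
 b(f^q-1)=wf+b(f^2-1)=mh+(wf-h)+bh^2 .
\]
The left-hand side is orthogonal to each $x_i$ by \eqref{eq:balanced}.
Hence \eqref{eq:errors} also yields
$|\int x_ih\,d\mu|\le C\vr\norm h_2$. We have shown that
$\norm{\Pi h}_2\le C\vr\norm h_2$.

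\step{Step 3: Conclusion.}
By \eqref{eq:poincare} and \eqref{eq:reverse},
$\norm{h-\Pi h}_2^2\le\frac12\norm w_2^2$. With Steps~1 and~2, this
gives
\[
 \norm h_2\le\Big(\frac1{\sqrt2}+C\vr\Big)\norm h_2 .
\]
If $\vr$ is small enough, then $h=0$. We fix such an $\vr$ and set
$\vr_m=\vr^m$.
\end{proof}

\section{The energy gap}\label{sec:gap}

\subsection{The gap in dimensions three and higher}

It remains to deduce the smallness assumption of
Proposition~\ref{prop:local} from a bound on the energy.

\begin{lemma}\label{lem:close}
Let $m\ge3$ and $0<\delta\le1$. A nontrivial balanced solution of
\eqref{eq:normalized} with $\tau\le1+\delta$ satisfies
$\norm{f^q-1}_1\le C\delta^{1/6}$.
\end{lemma}

\begin{proof}
Let $u$ be as in Proposition~\ref{prop:scalar}. By \eqref{eq:sobolev}
and \eqref{eq:yamabe}, $\tau^{2/p}\le Q(u)\le\tau$, so $\tau\ge1$.
The probability measure $d\nu=\tau^{-1}u^p\,d\mu$ satisfies
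$\int x_i\,d\nu=0$, and the numbers $\sigma_i=\int x_i^2\,d\nu$ add up
to $1$. For $0<t\le\frac12$, Taylor's formula gives
\[
 \norm{(1\pm tx_i)u}_p^2
 \ge\Big(\int(1\pm tx_i)^p\,d\nu\Big)^{2/p}
 \ge1+(p-1)\sigma_it^2-Ct^3 .
\]
Here $C$ does not depend on $\nu$, because $|x_i|\le1$. We apply
\eqref{eq:sobolev} to $(1\pm tx_i)u$ and average over the two signs.
Since $Q$ is a quadratic form, we get
\[
 1+(p-1)\sigma_it^2-Ct^3\le Q(u)+t^2Q(x_iu).
\]
The identities $\sum_ix_i^2=1$ and $\sum_i|\nabla x_i|^2=m$ imply
$\sum_iQ(x_iu)=Q(u)+(p-2)\norm u_2^2$. Summing over $i$ and using
$Q(u)\le1+\delta$, we arrive at
\[
 (p-2)\,t^2\bigl(1-\norm u_2^2\bigr)\le(m+2)\delta+Ct^3 .
\]
The choice $t=\frac12\delta^{1/3}$ gives
$1-\norm u_2^2\le C\delta^{1/3}$, and therefore
\[
 \frac{p-2}m\norm{\nabla u}_2^2=Q(u)-\norm u_2^2\le C\delta^{1/3}.
\]

Let $\bar u=\int u\,d\mu$. The Sobolev and Poincar\'e inequalities now
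give $\norm{u-\bar u}_p\le C\delta^{1/6}$. Also,
$\bigl|\bar u-\norm u_p\bigr|\le\norm{u-\bar u}_p$ and
$1\le\norm u_p\le1+\delta$. Thus $\norm{u-1}_p\le C\delta^{1/6}$, and
H\"older's inequality yields
\[
 \norm{f^q-1}_1=\norm{u^p-1}_1
 \le p\norm{u+1}_p^{p-1}\norm{u-1}_p\le C\delta^{1/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $m\ge3$]
Choose $\kappa_m\in(0,1]$ with $C\kappa_m^{1/6}\le\vr_m$, where $C$ is
the constant of Lemma~\ref{lem:close}. Consider a nontrivial solution
of \eqref{eq:normalized} with $\tau<1+\kappa_m$, and replace it by a
balanced conformal image $\va$. Lemma~\ref{lem:close} and
Proposition~\ref{prop:local} give $|\va|\equiv1$. Hence $\tau=1$ by
\eqref{eq:tau}, and $\va$ is a Killing spinor by
Lemma~\ref{lem:bochner}.
\end{proof}

\begin{remark}
Every constant above comes from one-variable calculus, H\"older's
inequality, the eigenvalues of $\Delta$ or \eqref{eq:sobolev}.
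An admissible $\kappa_m$ can therefore be computed for each $m$, whereas
the bound in \cite[Section~4.3]{Xu} involves undetermined constants.
The value obtained here is small, and the argument does not decide
whether $\kappa_m=1$ is admissible for $m\ge3$.\hfill$\diamond$
\end{remark}

\subsection{The energy levels in dimension two}

For $m=2$ we have $\psi=\va$ and
$\ce(\psi)=\frac14\int|\psi|^4\,d\vol_{g_0}$. Identify $\mbs^2$ with
$\widehat\C=\C\cup\{\infty\}$, so that $g_0=4(1+|z|^2)^{-2}|dz|^2$, and
write $\pa=\pa_z$ and $\pb=\pa_{\bar z}$. The flat Dirac operator is
$(v_1,v_2)\mapsto(-2\pa v_2,2\pb v_1)$. By conformal covariance,
solutions $\psi$ of \eqref{eq:dirac} on an open subset of $\C$
correspond to flat spinors $(\alpha,\bar\beta)$ satisfying
\begin{equation}\label{eq:system}
 2\pb\alpha=\rho\bar\beta,\qquad 2\pb\beta=-\rho\bar\alpha,
 \qquad \rho=|\alpha|^2+|\beta|^2 .
\end{equation}
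Under this correspondence, $\rho^2|dz|^2=|\psi|^4g_0$.

\begin{proposition}\label{prop:rational}
For every nontrivial weak solution $\psi$ of \eqref{eq:dirac} on
$\mbs^2$ there is a nonconstant rational map $R$ such that
\begin{equation}\label{eq:pullback}
 |\psi|^4g_0=R^*g_0
\end{equation}
and all zeros and poles of $R'$ in $\C$ have even order. Conversely,
every nonconstant rational map whose derivative has this property
satisfies \eqref{eq:pullback} for some weak solution $\psi$.
\end{proposition}

\begin{proof}
In the first two steps, $\psi$ is a nontrivial solution, and
$(\alpha,\beta)$ is the corresponding smooth solution of
\eqref{eq:system} on $\C$.

\step{Step 1: The Hopf differential vanishes.}
Put $\Theta=\beta\,\pa\alpha-\alpha\,\pa\beta$. Using \eqref{eq:system}
and its complex conjugate, we compute
\begin{align*}
 2\pb\Theta
 &=\beta\,\pa(\rho\bar\beta)+\alpha\,\pa(\rho\bar\alpha)
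   -\rho\,(\bar\alpha\,\pa\alpha+\bar\beta\,\pa\beta)\\
 &=2\rho\,(\alpha\,\pa\bar\alpha+\beta\,\pa\bar\beta)
  =\rho^2(\alpha\beta-\beta\alpha)=0 .
\end{align*}
Since $\psi$ is bounded, $\alpha$ and $\beta$ are $O(|z|^{-1})$ at
infinity. Their first derivatives are bounded, by interior estimates
for \eqref{eq:system} on unit discs. Thus the entire function $\Theta$
tends to zero at infinity, and so $\Theta\equiv0$.

\step{Step 2: The rational map.}
By the similarity principle, the set $Z\subset\C$ of common zeros of
$\alpha$ and $\beta$ is discrete. Define
$R=\bar\alpha/\bar\beta:\C\setminus Z\to\widehat\C$. Where
$\beta\ne0$, we have
\begin{equation}\label{eq:square}
 \pb R=\frac{\overline\Theta}{\bar\beta^2}=0,\qquad
 \pa R=\frac{\bar\beta\,\pa\bar\alpha-\bar\alpha\,\pa\bar\beta}
            {\bar\beta^2}
      =\Big(\frac{\rho}{\sqrt2\,\bar\beta}\Big)^2 ,
\end{equation}
and hence $2|R'|/(1+|R|^2)=\rho$. Where $\alpha\ne0$, the analogous
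computation applies to $1/R$. So $R$ is holomorphic and satisfies
\eqref{eq:pullback} on $\C\setminus Z$. In particular, $R$ is
nonconstant, and its differential is bounded with respect to $g_0$.
It therefore extends continuously, and hence holomorphically, first
across $Z$ and then across $\infty$. Thus $R$ is rational.

The zeros of $\beta$ lie in $Z$ or are poles of $R$, so they are
isolated. By \eqref{eq:square}, $R'$ has a continuous square root on a
punctured neighborhood of each point of $\C$. Its order at each such
point is therefore even.

\step{Step 3: The converse.}
If all zeros and poles of $R'$ in $\C$ have even order, then $R'=S^2$
for a rational function $S$. Away from the poles of $R$, put
\begin{equation}\label{eq:explicit}
 \beta=\frac{\sqrt2\,S}{1+|R|^2},\qquad \alpha=\bar R\beta .
\end{equation}
Then $\rho=2|R'|/(1+|R|^2)$, and differentiation gives
\[
 2\pb\alpha=\frac{2\sqrt2\,S\bar S^2}{(1+|R|^2)^2}=\rho\bar\beta,
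 \qquad
 2\pb\beta=-R\rho\bar\beta=-\rho\bar\alpha .
\]
We obtain a solution $\psi$ on the complement of a finite subset of
$\mbs^2$. It satisfies \eqref{eq:pullback}, so it is bounded. Cutting
off the finite set at scale $\eta$ by a function $\chi_\eta$ produces an
error of order $\norm{\nabla\chi_\eta}_1=O(\eta)$ in the weak
formulation. Hence \eqref{eq:dirac} holds on all of $\mbs^2$ in the
sense of distributions. Finally, $\psi$ and $D\psi$ belong to $L^2$, so
$\psi\in H^1\subset H^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $m=2$]
Let $\psi$ be a nontrivial solution, and let $d\ge1$ be the degree of
the map $R$ in Proposition~\ref{prop:rational}. The metric
\eqref{eq:pullback} has area $4\pi d$, so $\ce(\psi)=\pi d$.

If $d=1$, then $R$ is a conformal diffeomorphism and
$|\ct_{R^{-1}}\psi|\equiv1$. By Lemma~\ref{lem:bochner}, $\psi$ is a
conformal image of a Killing spinor.

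If $d=2$, the Riemann-Hurwitz formula gives two distinct points at which
$R$ has local degree two. At least one of them lies in $\C$, and there
$R'$ has a simple zero or a triple pole. Both orders are odd, so this
case does not occur.

For the existence of the remaining levels, take
\begin{alignat*}{3}
 R&=\frac{z^{2j+1}}{2j+1},
   &\qquad R'&=(z^j)^2, &\qquad j&\ge0,\\
 R&=\frac{z^{2j+1}}{2j+1}+\frac{2z^j}{j}-\frac1z,
   &\qquad R'&=\Big(z^j+\frac1z\Big)^2, &\qquad j&\ge1 .
\end{alignat*}
Counting poles, we see that these maps have degrees $2j+1$ and $2j+2$,
respectively. By Proposition~\ref{prop:rational}, $\pi d$ is thus a
solution energy for every positive integer $d\ne2$. This proves the
theorem with $\kappa_2=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammann} B.~Ammann,
\emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc
immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

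\bibitem{Baer} C.~B\"ar,
\emph{Lower eigenvalue estimates for Dirac operators},
Math. Ann. \textbf{293} (1992), 39--46.

\bibitem{Beckner} W.~Beckner,
\emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger
inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{BF} W.~Borrelli and R.~L.~Frank,
\emph{Sharp decay estimates for critical Dirac equations},
Trans. Amer. Math. Soc. \textbf{373} (2020), 2045--2070.

\bibitem{BMW} W.~Borrelli, A.~Malchiodi and R.~Wu,
\emph{Ground state Dirac bubbles and Killing spinors},
Comm. Math. Phys. \textbf{383} (2021), 1151--1180.

\bibitem{BG} P.~Bracken and A.~M.~Grundland,
\emph{On certain classes of solutions of the Weierstrass-Enneper system
inducing constant mean curvature surfaces}, arXiv:math/9907210.

\bibitem{BC} H.~Brezis and J.-M.~Coron,
\emph{Convergence of solutions of $H$-systems or how to blow bubbles},
Arch. Rational Mech. Anal. \textbf{89} (1985), 21--56.

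\bibitem{CGH} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich,
\emph{Refined Kato inequalities and conformal weights in Riemannian
geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{CY} S.-Y.~A.~Chang and P.~C.~Yang,
\emph{A perturbation result in prescribing scalar curvature on $S^n$},
Duke Math. J. \textbf{64} (1991), 27--69.

\bibitem{FG} E.~V.~Ferapontov and A.~M.~Grundland,
\emph{Links between different analytic descriptions of constant mean
curvature surfaces}, arXiv:math/0001189.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon,
\emph{Transversality in elliptic Morse theory for the symplectic
action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{FrankLieb} R.~L.~Frank and E.~H.~Lieb,
\emph{A new, rearrangement-free proof of the sharp
Hardy-Littlewood-Sobolev inequality},
Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{FrankLoss} R.~L.~Frank and M.~Loss,
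\emph{A sharp criterion for zero modes of the Dirac equation},
arXiv:2201.03610.

\bibitem{Ginoux} N.~Ginoux,
\emph{The Dirac spectrum}, Lecture Notes in Math. 1976, Springer, 2009.

\bibitem{Hersch} J.~Hersch,
\emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{Hijazi} O.~Hijazi,
\emph{A conformal lower bound for the smallest eigenvalue of the Dirac
operator and Killing spinors},
Comm. Math. Phys. \textbf{104} (1986), 151--162.

\bibitem{Isobe2011} T.~Isobe,
\emph{Nonlinear Dirac equations with critical nonlinearities on compact
spin manifolds}, J. Funct. Anal. \textbf{260} (2011), 253--307.

\bibitem{Isobe2013} T.~Isobe,
\emph{A perturbation method for spinorial Yamabe type equations on $S^m$
and its application}, Math. Ann. \textbf{355} (2013), 1255--1299.

\bibitem{Temple} G.~Temple,
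\emph{The theory of Rayleigh's principle as applied to continuous
systems}, Proc. Roy. Soc. London Ser. A \textbf{119} (1928), 276--293.

\bibitem{WZ1} G.~Wang and M.~Zhang,
\emph{Stability of spinorial Sobolev inequalities on $\mathbb S^n$},
arXiv:2508.09047.

\bibitem{WZ2} G.~Wang and M.~Zhang,
\emph{Another sharp criterion for Dirac zero modes}, arXiv:2609.34958.

\bibitem{WYY} J.~Wei, Z.~Yan and Z.~Ye,
\emph{Sharp Aubin inequalities on $\mathbb S^n$}, arXiv:2610.23069.

\bibitem{Xu} T.~Xu,
\emph{Energy gaps for critical Dirac equations on spheres},
arXiv:2611.16355.

\end{thebibliography}

\end{document}
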